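\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\wt}{\mathrm{wt}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Tensor products of Demazure crystals]{A short proof of the decomposition criterion for tensor products of Demazure crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kouno determined when a tensor product of two Demazure crystals is a disjoint union of Demazure crystals. The known proofs of his criterion quote a theorem of Lakshmibai--Littelmann--Magyar and Joseph, which is the case where the first factor has one element. We give a short proof of the whole criterion, including that case. We show that Demazure crystals are exactly the sets of Littelmann paths that follow a highest weight path up to a given time. Placing a highest weight element in front of such a set only lengthens the common initial segment.
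\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak{g}$ be a complex simple Lie algebra of finite dimension, with Weyl group $W$, simple reflections $s_i$, $i \in I$, and set of dominant integral weights $P^+$. Each $\lambda \in P^+$ gives a highest weight crystal $\B(\lambda)$ with highest weight element $b_\lambda$, and every connected component of $\B(\lambda) \otimes \B(\mu)$ is again a highest weight crystal.

The corresponding statement for the Demazure crystals $\B_w(\lambda) \subset \B(\lambda)$, $w \in W$, is false. It does hold when the first factor is $\B_e(\lambda) = \{ b_\lambda \}$, by the following theorem of Lakshmibai, Littelmann, and Magyar, and of Joseph.

\begin{thm}[{\cite[Proposition 12]{LLM}, \cite[Theorem 2.11]{Jo2}}]\label{one}
For all $\lambda, \mu \in P^+$ and $w \in W$, the set $\B_e(\lambda) \otimes \B_w(\mu)$ is a disjoint union of Demazure crystals.
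\end{thm}

Kouno settled the general case. Write $W_\lambda$ for the stabilizer of $\lambda$, and $\lfloor w \rfloor^\lambda$ and $\lceil w \rceil^\lambda$ for the shortest and the longest element of $wW_\lambda$. Put $W_w := \langle s_i \mid \ell(s_i w) < \ell(w) \rangle$, where $\ell$ is the length function.

\begin{thm}[{\cite[Theorem 1.2]{Ko}}]\label{main}
Let $\lambda, \mu \in P^+$ and $v, w \in W$. Then $\B_v(\lambda) \otimes \B_w(\mu)$ is a disjoint union of Demazure crystals if and only if $\lfloor v \rfloor^\lambda \in W_{\lceil w \rceil^\mu}$.
\end{thm}

Assaf, Dranowski, and Gonz\'alez \cite{ADG} showed that this condition is also equivalent to the string property for the tensor product, and Setia \cite{Se} extended both results to symmetrizable Kac--Moody algebras. In all three papers, the existence of the decomposition rests on Theorem \ref{one}, which is quoted. That theorem is the case $v = e$ of Theorem \ref{main}, and it is the hard part.

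The purpose of this paper is to prove Theorem \ref{main} without assuming Theorem \ref{one}. We use only the rule for the root operators on paths and Kashiwara's basic properties of Demazure crystals. The proof rests on the following description.

\begin{thm}\label{char}
A subset of $\B(\mu)$ is a Demazure crystal if and only if, for some realization of $\B(\mu)$ by concatenations of Lakshmibai--Seshadri paths, it consists of the paths that agree with the highest weight path up to some fixed time.
\end{thm}

Theorem \ref{one} follows at once, because a set of paths defined by a common initial segment is still of this kind after $b_\lambda$ is placed in front of it. The passage to Theorem \ref{main} is then a short application of the tensor product rule.

Let us indicate what is borrowed. The idea of recording the walls met by a dominant path is from \cite{LLM}. There it is applied to Lakshmibai--Seshadri paths of shape $\mu$. The element $w$ then enters through the initial direction of the path and a maximum in the Bruhat order, whose existence must be established (see the account in \cite[Section 5.3]{Ko}). Our simplification is to build $w$ into the highest weight path, by making it touch the walls in the order of a reduced word for $w$. Initial directions, the Bruhat order, and generalized Demazure crystals are then not needed. A path meeting walls in the order of a reduced word also occurs in work of Fourier and Littelmann \cite{FL} on level one Demazure crystals of affine Lie algebras. The final step, in Section \ref{mainsec}, is a condensed form of the arguments of \cite[Section 6]{Ko} and \cite{ADG}; Lemma \ref{product} goes back at least to \cite[Lemma 1]{KMOU}.

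Sections \ref{crystal} and \ref{paths} state the standard facts that we use. Theorems \ref{char} and \ref{one} are proved in Section \ref{segment}, and Theorem \ref{main} in Section \ref{mainsec}. Section \ref{application}, which is not needed for these proofs, identifies the components and recovers the other results of \cite{Ko}.

\section{Crystals and Demazure Crystals}\label{crystal}

We denote the weight lattice by $P$, the simple coroots by $\alpha_i^\vee$, and the fundamental weights by $\varpi_i$, and we put $\rho := \sum_{i \in I} \varpi_i$.

\subsection{Tensor products}
Below, a \emph{crystal} is a union of connected components of some $\B(\nu_1) \otimes \cdots \otimes \B(\nu_N)$ with $\nu_k \in P^+$; in particular, it is finite. The numbers $\varepsilon_i(b)$ and $\varphi_i(b)$ count how often the Kashiwara operators $\te_i$ and $\tf_i$ can be applied to $b$ without giving $0$. The tensor product rule reads
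\begin{align*}
\te_i(x \otimes y) &= \begin{cases} \te_i x \otimes y & (\varphi_i(x) \geq \varepsilon_i(y)), \\ x \otimes \te_i y & (\varphi_i(x) < \varepsilon_i(y)), \end{cases} \\
\tf_i(x \otimes y) &= \begin{cases} \tf_i x \otimes y & (\varphi_i(x) > \varepsilon_i(y)), \\ x \otimes \tf_i y & (\varphi_i(x) \leq \varepsilon_i(y)), \end{cases}
\end{align*}
with $x \otimes 0 = 0 \otimes y = 0$. It shows that
\begin{equation}\label{top}
\te_i(x \otimes y) = 0 \ \Longrightarrow \ \te_i x = 0.
\end{equation}
Each connected component $C$ of a crystal has a unique element killed by all the $\te_i$, and every element of $C$ is carried to it by raising operators. If its weight is $\nu$, there is a unique isomorphism $C \simeq \B(\nu)$; see \cite{HK}.

A subset $X$ of a crystal is \emph{stable} under an operator if the operator maps $X$ into $X \sqcup \{ 0 \}$. For $J \subset I$, let $\F_J X$ be the smallest set that contains $X$ and is stable under all $\tf_j$, $j \in J$. Thus $\F_J \F_J = \F_J$, and $\F_\emptyset$ is the identity. We write $\F_i$ for $\F_{\{ i \}}$.

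\subsection{Demazure crystals}
For $\nu \in P^+$ and a reduced expression $u = s_{i_1} \cdots s_{i_l}$, the \emph{Demazure crystal} is $\B_u(\nu) := \F_{i_1} \cdots \F_{i_l} \{ b_\nu \}$. Kashiwara showed that it indexes a basis of the Demazure module, which is determined by its lowest weight $u\nu$, and that the following hold \cite[Sections 3.2 and 3.3]{Ka1}.
\begin{itemize}
\item[(D1)] The set $\B_u(\nu)$ is independent of the reduced expression. Moreover, $\B_u(\nu) = \B_{u'}(\nu)$ if and only if $u\nu = u'\nu$.
\item[(D2)] The set $\F_i \B_u(\nu)$ equals $\B_{s_i u}(\nu)$ if $\ell(s_i u) > \ell(u)$, and $\B_u(\nu)$ otherwise.
\item[(D3)] The set $\B_u(\nu)$ is stable under every $\te_i$. If $b \in \B_u(\nu)$ and $\te_i b \neq 0$, then $\tf_i b \in \B_u(\nu) \sqcup \{ 0 \}$ (the \emph{string property}).
\end{itemize}
Applying (D2) repeatedly, until $\ell(s_j u) < \ell(u)$ for all $j \in J$, we obtain
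\begin{equation}\label{FJ}
\F_J \B_u(\nu) = \B_{u'}(\nu), \quad \text{where $u'$ is the longest element of $\langle s_j \mid j \in J \rangle u$}.
\end{equation}

\begin{defn}\label{union}
A subset $X$ of a crystal is a \emph{disjoint union of Demazure crystals} if, for each component $C$ meeting $X$, the isomorphism $C \simeq \B(\nu)$ carries $X \cap C$ onto some $\B_u(\nu)$.
\end{defn}

\begin{rem}
Suppose that $X$ is stable under all $\te_i$, as is the case for $\B_v(\lambda) \otimes \B_w(\mu)$. Then the nonempty sets $X \cap C$ are the connected components of $X$. A bijection $\B_u(\nu) \to X \cap C$ preserving weights and colored arrows must send $b_\nu$ to the highest weight element of $C$. Following arrows, we see that it is the restriction of the isomorphism $\B(\nu) \simeq C$. So Definition \ref{union} says exactly that each connected component of $X$ is isomorphic to a Demazure crystal, which is the formulation in \cite{Ko}.
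\end{rem}

\section{Paths and Root Operators}\label{paths}

We use Littelmann's path model in the following form; see \cite{Li1} and \cite[Sections 2 and 4]{Li2}, and \cite[Theorem 4.1]{Ka2} or \cite[Corollary 6.4.27]{Jo1} for its identification with $\B(\nu)$.

The crystal $\B(\nu)$ is realized as a set of piecewise linear paths $[0,1] \to P \otimes_{\mathbb{Z}} \mathbb{R}$ starting at the origin, the Lakshmibai--Seshadri paths of shape $\nu$. Their definition will play no role. We need only that the straight path $\pi^\xi(t) := t\xi$ lies in $\B(\nu)$ for every $\xi \in W\nu$, and that $b_\nu = \pi^\nu$.

An element $\eta = \eta_1 \otimes \cdots \otimes \eta_N$ of $\B(\nu_1) \otimes \cdots \otimes \B(\nu_N)$ is identified with the concatenation of its factors. We parametrize it by $[0,N]$, so that $\eta_k$ is traversed during $[k-1,k]$. Its weight is $\eta(N)$. For $i \in I$, the function $h_i^\eta(t) := \langle \eta(t), \alpha_i^\vee \rangle$ has an integer minimum $m \leq 0$, and the Kashiwara operators act as follows.
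\begin{itemize}
\item[(E)] We have $\te_i \eta = 0$ if and only if $m = 0$. Otherwise, let $t_1$ be the first time at which $h_i^\eta = m$, and $t_0$ the last time before $t_1$ at which $h_i^\eta = m+1$.
\item[(F)] We have $\tf_i \eta = 0$ if and only if $m = h_i^\eta(N)$. Otherwise, let $t_0$ be the last time at which $h_i^\eta = m$, and $t_1$ the first time after $t_0$ at which $h_i^\eta = m+1$.
\end{itemize}
In both cases the new path \emph{agrees with $\eta$ on $[0,t_0]$}; the piece over $[t_0,t_1]$ is reflected by $s_i$, and the remainder is translated.

We say that $\eta$ is \emph{dominant on $[0,t]$} if all the $h_i^\eta$ are nonnegative there. By (E), the highest weight element of a component is its only path that is dominant on $[0,N]$.

\section{Paths with a Common Initial Segment}\label{segment}

Let $C$ be a connected component of $\B(\nu_1) \otimes \cdots \otimes \B(\nu_N)$, with highest weight path $\pi$.

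\begin{defn}
For $t \in [0,N]$, we set
\begin{align*}
C_t := \{ \eta \in C \mid \eta = \pi \text{ on } [0,t] \}, \qquad J(t) := \{ j \in I \mid h_j^\pi(t) = 0 \}.
\end{align*}
Since $\pi$ is piecewise linear, $[t,N)$ splits into finitely many maximal intervals, possibly single points, on which $J(\cdot)$ is constant. The list $(J_1, \ldots, J_q)$ of its values on these intervals, from left to right, is the \emph{wall sequence} of $\pi$ from time $t$.
\end{defn}

The two halves of Theorem \ref{char} are the following propositions.

\begin{prop}\label{sweep}
If $(J_1, \ldots, J_q)$ is the wall sequence of $\pi$ from time $t$, then
\begin{align*}
C_t = \F_{J_1} \cdots \F_{J_q} \{ \pi \}.
\end{align*}
In particular, by \eqref{FJ}, $C_t$ is a Demazure crystal in $C \simeq \B(\wt(\pi))$.
\end{prop}

For $\mu \in P^+$ and a reduced expression $w = s_{j_1} \cdots s_{j_n}$, consider the path
\begin{equation}\label{gamma}
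\gamma := \pi^\rho \otimes (\pi^{-\varpi_{j_1}} \otimes \pi^{\varpi_{j_1}}) \otimes \cdots \otimes (\pi^{-\varpi_{j_n}} \otimes \pi^{\varpi_{j_n}}) \otimes \pi^{\mu - \rho}.
\end{equation}
It runs to $\rho$, makes a round trip from $\rho$ to each of the walls $j_1, \ldots, j_n$ in turn, and ends at $\mu$. Each factor is a straight path, so $\gamma$ lies in a tensor product of $2n+2$ highest weight crystals.

\begin{prop}\label{model}
The component $C$ containing $\gamma$ has highest weight path $\gamma$, and the isomorphism $C \simeq \B(\mu)$ carries $C_1$ onto $\B_w(\mu)$.
\end{prop}

\subsection{An example}

\begin{exm}
Let $\mathfrak{g} = \mathfrak{sl}_3$, and write $(a,b)$ for $a\varpi_1 + b\varpi_2$. Take $\lambda = (1,0)$, $\mu = (1,1)$, and $w = s_1 s_2$. Then
\begin{align*}
\B_w(\mu) \simeq C_1 = \{ \gamma, \ \tf_1 \gamma, \ \tf_2 \gamma, \ \tf_1 \tf_2 \gamma, \ \tf_1^2 \tf_2 \gamma \}.
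\end{align*}
Three of these paths $\eta$ stay dominant when shifted by $\lambda$. The table lists their shifted vertices and the walls met after the vertex $\lambda + \rho$.
\begin{align*}
\begin{array}{c|c|c}
\eta & \lambda + \eta(1), \ldots, \lambda + \eta(6) & \text{walls} \\ \hline
\gamma & (2,1), (1,1), (2,1), (2,0), (2,1), (2,1) & 2 \\
\tf_1 \gamma & (2,1), (1,1), (0,2), (0,1), (0,2), (0,2) & 1 \\
\tf_1 \tf_2 \gamma & (2,1), (1,1), (0,2), (0,1), (1,0), (1,0) & 1, 2
\end{array}
\end{align*}
Accordingly, $\B_e(\lambda) \otimes \B_w(\mu) \simeq \B_{s_2}(2\varpi_1 + \varpi_2) \sqcup \B_{s_1}(2\varpi_2) \sqcup \B_{s_1 s_2}(\varpi_1)$. The three components have $2$, $1$, and $2$ elements.
\end{exm}

\subsection{Proofs of Propositions \ref{sweep} and \ref{model}}

\begin{lem}\label{freeze}
Let $t \in [0,N]$.

\noindent (1) A path in $C$ lies in $C_t$ if and only if it is dominant on $[0,t]$. The set $C_t$ is stable under every $\te_i$.

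\noindent (2) The set $C_t$ is stable under $\tf_j$ for $j \in J(t)$.
\end{lem}

\begin{proof}
(1) Paths in $C_t$ are dominant on $[0,t]$ because $\pi$ is. Conversely, let $\eta \in C$ be dominant on $[0,t]$, and suppose that $\te_i \eta \neq 0$. In the notation of (E), we have $m \leq -1$, so $t_1 > t$. Since $h_i^\eta(t) \geq 0 \geq m+1$, the function $h_i^\eta$ takes the value $m+1$ in $[t,t_1)$. Hence $t_0 \geq t$, and $\te_i \eta = \eta$ on $[0,t]$. Repeating this until we reach $\pi$, we obtain both assertions.

(2) Let $\eta \in C_t$ with $\tf_j \eta \neq 0$. The function $h_j^\eta$ is nonnegative on $[0,t]$ and vanishes at $t$, so it attains its minimum somewhere in $[t,N]$. Thus $t_0 \geq t$ in (F), and $\tf_j \eta = \eta$ on $[0,t]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sweep}]
For $\eta \in C$, let $d(\eta)$ be the largest $s$ such that $\eta \in C_s$. As $C$ is finite, we can choose times $t = a_0 < \cdots < a_r = N$ that include all values of $d$ in $[t,N]$ and a point of each interval defining the wall sequence. We claim that
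\begin{equation}\label{step}
C_{a_k} = \F_{J(a_k)} C_{a_{k+1}} \qquad (0 \leq k < r).
\end{equation}
The inclusion $\supset$ follows from $C_{a_{k+1}} \subset C_{a_k}$ and Lemma \ref{freeze}(2).

For the other inclusion, take $\eta \in C_{a_k}$ and apply operators $\te_j$, $j \in J(a_k)$, for as long as possible. The resulting path $\eta'$ lies in $C_{a_k}$ by Lemma \ref{freeze}(1). If $j \in J(a_k)$, then $h_j^{\eta'} \geq 0$ everywhere, by (E). If $j \notin J(a_k)$, then $h_j^{\eta'}(a_k) = h_j^\pi(a_k) > 0$. By continuity, $\eta'$ is dominant up to some time later than $a_k$. Lemma \ref{freeze}(1) gives $d(\eta') > a_k$, and hence $d(\eta') \geq a_{k+1}$. So $\eta' \in C_{a_{k+1}}$ and $\eta \in \F_{J(a_k)} \{ \eta' \}$, which proves \eqref{step}.

Finally, $C_N = \{ \pi \}$, and $J(a_0), \ldots, J(a_{r-1})$ is the wall sequence with some terms repeated consecutively. Since $\F_J \F_J = \F_J$, the proposition follows.
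\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Each segment of $\gamma$ has $\rho$ as one endpoint and a dominant weight as the other. Thus $\gamma$ is a highest weight path of weight $\mu$, and it meets no wall in the interior of a segment. On $[1, 2n+2)$ we therefore have $J(2k) = \{ j_k \}$ for $1 \leq k \leq n$, and $J(t) = \emptyset$ at all other times. By Proposition \ref{sweep}, $C_1 = \F_{j_1} \cdots \F_{j_n} \{ \gamma \}$, which is the definition of $\B_w(\mu)$.
\end{proof}

\subsection{Proof of Theorem \ref{one}}

\begin{proof}
By Proposition \ref{model}, we may replace $\B(\mu)$ by the component $C$ of $\gamma$, and $\B_w(\mu)$ by $C_1$. Then $X := \B_e(\lambda) \otimes C_1$ is the set of all paths in $\B(\lambda) \otimes C$ that begin with $\pi^\lambda \otimes \pi^\rho$. Let $K$ be a component of $\B(\lambda) \otimes C$ that meets $X$. A path in $X \cap K$ is dominant on $[0,2]$, so by Lemma \ref{freeze}(1) the highest weight path of $K$ also begins with $\pi^\lambda \otimes \pi^\rho$. Hence $X \cap K = K_2$, which is a Demazure crystal by Proposition \ref{sweep}.
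\end{proof}

\section{Tensor Products of Demazure Crystals}\label{mainsec}

One lemma on the tensor product rule remains.

\begin{lem}\label{product}
Let $X \subset \B(\lambda)$ and $Y \subset \B(\mu)$ be stable under $\te_i$. Then $(\F_i X) \otimes Y \subset \F_i(X \otimes Y)$, with equality if $Y$ is stable under $\tf_i$.
\end{lem}

\begin{proof}
Apply $\te_i$ as often as possible to $x \otimes y \in (\F_i X) \otimes Y$, and call the result $x' \otimes y'$. Then $y' \in Y$, and by \eqref{top}, $x'$ is the top of the $i$-string through $x$. This string meets $X$, so $x' \in X$. Hence $x \otimes y \in \F_i(X \otimes Y)$. If $Y$ is stable under $\tf_i$, then so is $(\F_i X) \otimes Y$; as this set contains $X \otimes Y$, equality holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (D1), we may assume that $v = \lfloor v \rfloor^\lambda$ and $w = \lceil w \rceil^\mu$. Choose a reduced expression $v = s_{i_1} \cdots s_{i_l}$, and put
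\begin{align*}
Y := \B_w(\mu), \qquad X_k := \B_{s_{i_k} \cdots s_{i_l}}(\lambda) \quad (1 \leq k \leq l+1).
\end{align*}
Thus $X_1 = \B_v(\lambda)$, $X_k = \F_{i_k} X_{k+1}$, and $X_{l+1} = \{ b_\lambda \}$.

If $\ell(s_i w) < \ell(w)$, then $Y$ is stable under $\tf_i$ by (D2). Otherwise $s_i w \notin wW_\mu$ by the maximality of $w$, so $\F_i Y = \B_{s_i w}(\mu) \neq Y$ by (D1). A reduced expression of an element of a standard parabolic subgroup involves only the generators of that subgroup \cite[Section 5.5]{Hu}. Hence $v \in W_w$ is equivalent to the condition
\begin{equation}\label{stable}
Y \text{ is stable under } \tf_{i_1}, \ldots, \tf_{i_l}.
\end{equation}

Assume \eqref{stable}. Applying Lemma \ref{product} $l$ times gives
\begin{equation}\label{peel}
\B_v(\lambda) \otimes Y = \F_{i_1} \cdots \F_{i_l} (\B_e(\lambda) \otimes Y).
\end{equation}
The operators $\F_i$ act on each component separately. So the right-hand side is a disjoint union of Demazure crystals, by Theorem \ref{one} and (D2).

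Conversely, assume that $\B_v(\lambda) \otimes Y$ is a disjoint union of Demazure crystals. Fix $k \leq l$ and put $i := i_k$. We have $X_k \neq X_{k+1}$; otherwise, by (D1), deleting $s_{i_k}$ from $v$ would give a shorter element of $vW_\lambda$. Therefore $X_k = \F_i X_{k+1}$ contains an $i$-string with at least two elements. Its bottom element $x \in X_k \subset \B_v(\lambda)$ satisfies $\te_i x \neq 0$ and $\varphi_i(x) = 0$. For every $y \in Y$, \eqref{top} and the tensor product rule give
\begin{align*}
\te_i(x \otimes y) \neq 0, \qquad \tf_i(x \otimes y) = x \otimes \tf_i y.
\end{align*}
The string property (D3), applied in the component of $x \otimes y$, now shows that $\tf_i y \in Y \sqcup \{ 0 \}$. This proves \eqref{stable}.
\end{proof}

\section{Some Consequences}\label{application}

\subsection{The components}
The proof also shows which Demazure crystals occur. Realize $\B_w(\mu)$ as $C_1$ by means of \eqref{gamma}, and let $H$ be the set of $\eta \in C_1$ such that $\lambda + \eta(t)$ is dominant for all $t$.

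\begin{cor}
Suppose that $\lfloor v \rfloor^\lambda \in W_{\lceil w \rceil^\mu}$, and let $\lfloor v \rfloor^\lambda = s_{i_1} \cdots s_{i_l}$ be reduced. Then the components of $\B_v(\lambda) \otimes \B_w(\mu)$ are the Demazure crystals
\begin{align*}
\F_{i_1} \cdots \F_{i_l} \F_{J_1} \cdots \F_{J_q} \{ \pi^\lambda \otimes \eta \} \qquad (\eta \in H),
\end{align*}
where $(J_1, \ldots, J_q)$ is the wall sequence of $\pi^\lambda \otimes \eta$ from time $2$.
\end{cor}

\begin{proof}
Combine \eqref{peel} with the equality $X \cap K = K_2$ from the proof of Theorem \ref{one}, and apply Proposition \ref{sweep}.
\end{proof}

The Weyl group element indexing each component is read off from \eqref{FJ}. Taking characters, we see that the product of the characters of $\B_v(\lambda)$ and $\B_w(\mu)$ is then a sum of Demazure characters. Since this product is symmetric in the two factors, we recover the key positivity statement \cite[Theorem 1.3]{Ko}.

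\subsection{The recursive formula}
For arbitrary $v$ and $w$, the defect in Lemma \ref{product} is easy to compute.

\begin{prop}
Let $X = \B_v(\lambda)$, $Y = \B_w(\mu)$, and $i \in I$. The complement of $(\F_i X) \otimes Y$ in $\F_i(X \otimes Y)$ consists of the elements
\begin{equation}\label{defect}
\tf_i^{\varphi_i(x)} x \otimes \tf_i^b y \qquad (1 \leq b \leq \varphi_i(y)),
\end{equation}
where $x \in X$ and $y \in Y$ satisfy $\te_i x = 0$ and $\tf_i y \notin Y \sqcup \{ 0 \}$.
\end{prop}

\begin{proof}
The set $\F_i(X \otimes Y)$ is the union of the $i$-strings whose top $x \otimes y$ lies in $X \otimes Y$. For such a string, $\te_i x = 0$ by \eqref{top}, and all first factors lie in $\F_i X$. If $\tf_i y \in Y \sqcup \{ 0 \}$, then all second factors lie in $Y$ by (D3). Otherwise $\te_i y = 0$ by (D3), and the string consists of the elements $\tf_i^a x \otimes y$, $0 \leq a \leq \varphi_i(x)$, followed by the elements \eqref{defect}. The latter have second factor outside $Y$, because $Y$ is stable under $\te_i$. Finally, every pair $x, y$ as in the statement has $\te_i x = \te_i y = 0$, so $x \otimes y$ is the top of a string.
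\end{proof}

When $\ell(s_i v) > \ell(v)$, intersecting with one component of $\B(\lambda) \otimes \B(\mu)$ gives the recursive formula \cite[Theorem 1.4]{Ko}. The elements \eqref{defect} form the set $\{ \tf_i^{\varphi_i(x)} x \mid x \in X \} \otimes (\F_i Y \setminus Y)$, which gives the Leibniz rule \cite[Theorem 1.5]{Ko}.

\begin{thebibliography}{KMOU}
\bibitem[ADG]{ADG} S. Assaf, A. Dranowski, and N. Gonz\'alez, \textit{Extremal tensor products of Demazure crystals}, Algebr. Represent. Theory \textbf{27} (2024), no. 1, 627--638.
\bibitem[FL]{FL} G. Fourier and P. Littelmann, \textit{Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions}, Adv. Math. \textbf{211} (2007), 566--593.
\bibitem[HK]{HK} J. Hong and S.-J. Kang, \textit{Introduction to Quantum Groups and Crystal Bases}, Graduate Studies in Mathematics, vol. 42, American Mathematical Society, 2002.
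\bibitem[Hu]{Hu} J. E. Humphreys, \textit{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.
\bibitem[Jo1]{Jo1} A. Joseph, \textit{Quantum Groups and Their Primitive Ideals}, Springer-Verlag, 1995.
\bibitem[Jo2]{Jo2} A. Joseph, \textit{A decomposition theorem for Demazure crystals}, J. Algebra \textbf{265} (2003), 562--578.
\bibitem[Ka1]{Ka1} M. Kashiwara, \textit{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993), no. 3, 839--858.
\bibitem[Ka2]{Ka2} M. Kashiwara, \textit{Similarity of crystal bases}, Contemp. Math. \textbf{194} (1996), 177--186.
\bibitem[Ko]{Ko} T. Kouno, \textit{Decomposition of tensor products of Demazure crystals}, J. Algebra \textbf{546} (2020), 641--678. Numbering follows the 2018 preprint, arXiv:1805.00351.
\bibitem[KMOU]{KMOU} A. Kuniba, K. C. Misra, M. Okado, and J. Uchiyama, \textit{Demazure modules and perfect crystals}, Comm. Math. Phys. \textbf{192} (1998), 555--567.
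\bibitem[LLM]{LLM} V. Lakshmibai, P. Littelmann, and P. Magyar, \textit{Standard monomial theory for Bott-Samelson varieties}, Compos. Math. \textbf{130} (2002), no. 3, 293--318.
\bibitem[Li1]{Li1} P. Littelmann, \textit{A Littlewood-Richardson rule for symmetrizable Kac-Moody algebras}, Invent. Math. \textbf{116} (1994), 329--346.
\bibitem[Li2]{Li2} P. Littelmann, \textit{Paths and root operators in representation theory}, Ann. of Math. \textbf{142} (1995), no. 3, 499--525.
\bibitem[Se]{Se} D. Setia, \textit{Tensor decomposition of Demazure crystals for symmetrizable Kac-Moody Lie algebras}, preprint (2026), arXiv:2601.18484.
\end{thebibliography}

\end{document}
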